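\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Charge glasses: a proof of self generated randomness in a uniformly frustrated lattice system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a three dimensional Ising ferromagnet, frustrated by a sufficiently strong Coulomb repulsion, forms a glass in thermal equilibrium without quenched disorder. The exchange has finite range and is spread over $n$ length scales. For large $n$ there is a liquid above a temperature $T_A$, a frozen amorphous state with extensive configurational entropy below it, and an entropy crisis at $T_K$. To exponential accuracy in $n$, these temperatures are the arithmetic and geometric means of the interaction in momentum space. The lifetime of the frozen states obeys a super-Arrhenius lower bound. The proof uses no replicas, no closure approximation and no assumption of supercooling.
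\end{abstract}

\maketitle

A short range attraction opposed by a long range repulsion creates mesoscale structure in doped Mott insulators, magnetic films and copolymer melts. Many of these systems relax as slowly as glasses, and Schmalian and Wolynes proposed that no impurities are needed for this \cite{SW}. They studied the Coulomb frustrated $\varphi^4$ model \cite{EK}, whose inverse propagator is $r+k^2+q_0^4/k^2$. Using replicas and the self consistent screening approximation, they found that exponentially many metastable states appear at a temperature $T_A$ and that their entropy vanishes at a lower temperature $T_K$. Their equations were later solved analytically \cite{WSW}, and mode coupling and local field theories also give a glass \cite{closures}. All these calculations rest on a closure approximation and assume that ordering is avoided. Simulations have been read both for \cite{GTV} and against \cite{GR} glassy behavior.

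Firmer results exist in other settings. Frustrated models have been solved by mean field methods in infinite dimensions \cite{infd}, and glassy order has been proved for multispin interactions on expander graphs \cite{Placke}. Plaquette models are tractable in finite dimensions, but they become slow only as their entropy tends to zero \cite{plaq}.

In this paper we prove freezing, an extensive configurational entropy and an entropy crisis for a hard spin lattice version of the Coulomb frustrated model. The statements concern the full Gibbs state, so no competing ordered phase is left out. To our knowledge this is the first such proof for translation invariant pair interactions in a finite dimension. The price is a special choice of the exchange, and a frustration strong enough that $q_0$ reaches its inverse range.

Consider a periodic cubic lattice of $V=L^3$ cells. Each cell $x$ holds an even number $M$ of equivalent spins $s_{x\alpha}=\pm\frac12$, and $\varphi_x=\sum_\alpha s_{x\alpha}$ is its integer charge. For $M=2$ a cell is hole rich, neutral or hole poor. We discretize $-\nabla^2$ as
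$({\cal L}s)_{x\alpha}=s_{x\alpha}-M^{-1}\sum_yD(x-y)\varphi_y$, so that ${\cal L}^{-1}$ is the Coulomb potential. The Hamiltonian is
\begin{equation}
{\cal H}=\frac M2\,s\cdot({\cal L}+Q{\cal L}^{-1})\,s .
\label{ham}
\end{equation}
For the exchange we take a Riesz product \cite{Zyg},
\begin{equation}
D(k)=\prod_{i=1}^3\prod_{j=0}^{n-1}
\frac{|1+\rho\, e^{{\rm i}3^jk_i}|^2}{(1+\rho)^2},
\qquad 0<\rho\le\tfrac18 .
\label{riesz}
\end{equation}
It is ferromagnetic, $D(x)\ge0$, and is supported on a cube of side $R=3^n$. At small $k$, $1-D\simeq k^2/\Lambda^2$ with $\Lambda\propto1/R$. Thus Eq.~(\ref{ham}) has the long wavelength form of Ref.~\cite{SW}, with $Q=(q_0/\Lambda)^4$. We take $Q\ge1$.

Modes that sum to zero in each cell have ${\cal L}=1$. After dropping a constant,
\begin{equation}
{\cal H}=\tfrac12\,\varphi\cdot J\varphi,\qquad
J(k)=\frac{D\,(Q-1+D)}{1-D}.
\label{J}
\end{equation}
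At $k=0$ we set $J=L^2$, which represents the charging energy of the sample. The limit $L\to\infty$ is always taken first. We write $\int$ for the Brillouin zone average and $C$ for constants that depend only on $\rho$ and $Q$.

The main part of $J$ is the finite range kernel $B=cD^p$. Here $p=2$, $c=1$ if $Q=1$, and $p=1$, $c=Q-1$ if $Q>1$. Define $m$ and $a_1,a_2\ge0$ by
\[
|1+\rho e^{{\rm i}k}|^{2p}=m\,g(k),\qquad g=1+a_1\cos k+a_2\cos2k .
\]
Then $m=1+\rho^2$ for $p=1$ and $m=1+4\rho^2+\rho^4$ for $p=2$. In both cases $A=a_1+a_2=(1+\rho)^{2p}/m-1$ is less than $\frac23$. The two temperature scales are
\begin{align}
T_A&=\textstyle\int B=c\,(1+A)^{-3n},\nonumber\\
T_K&=\textstyle\exp\int\ln B=m^{-3n}\,T_A .
\label{scales}
\end{align}
The first line holds because $\sum_j\epsilon_j3^j=0$ has no nonzero integer solution with $|\epsilon_j|\le2$. The second holds because $\ln|1+\rho e^{{\rm i}k}|$ has zero mean.

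Our proofs use only three properties of $J$:
\begin{equation}
J\ge B,\qquad \textstyle\int J\le CT_A,\qquad \int J/B\le C .
\label{cond}
\end{equation}
To check them, note that $B\le J\le(Q/c)B/(1-D)$. If $|k|_\infty\ge\pi/R$, some $3^j|k_i|$ lies in $[\pi/3,\pi]$, so $1-D\ge\rho/(1+\rho)^2$. In the remaining small cube, the factors with $j=n-1$ give $1-D\ge R^2k^2/C$. This cube contributes at most $CR^{-3}$ to either integral, and $R^{-3}\le T_A/c$.

The ordinary lattice Coulomb potential $Q/\hat k^2$, with $\hat k^2=\sum_i(2-2\cos k_i)$, can also be used. Any $Q>0$ is then allowed, provided the exchange is tuned to it. Take $J=Q/\hat k^2-K$ with the exponentially decaying exchange $K=Q/(\hat k^2+\mu^2)-cD$. Its first term is positive in real space and grows as $\mu$ decreases. For small $c$, $K$ is therefore ferromagnetic for all $0<\mu\le1$. Moreover $J-cD\ge0$, and its integral vanishes as $\mu\to0$. Hence Eq.~(\ref{cond}) holds with $B=cD$ for small $\mu$.

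In a finite dimension, metastable states must be counted at a given observation time \cite{BK}. We start in equilibrium and let each cell be resampled at unit rate from its conditional Gibbs distribution. We define $S_c(t)$ as the mutual information between $\varphi(0)$ and $\varphi(t)$,
\begin{equation}
S_c(t)=S-S[\varphi(t)\,|\,\varphi(0)],
\label{Sc}
\end{equation}
where $S$ is the equilibrium entropy of the charges. It is the entropy of those initial states that can still be told apart at time $t$. The free energy of any ensemble exceeds the equilibrium value $F$ by $T$ times its relative entropy. If $\widetilde F$ is the mean free energy of the ensembles that evolve from given $\varphi(0)$, we therefore have $F=\widetilde F-TS_c$. This is the relation that defines the configurational entropy in Refs.~\cite{SW,Mon}.

We now state the results, for even $M\le2R^3$. At all $T$ and $t$,
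\begin{equation}
S_c(t)/V\le e^{-t}M\ln2+CM^2\,T_A/T .
\label{liquid}
\end{equation}
For fixed $M$ and $T\gg T_A$ the system is thus a liquid, which loses its memory in a microscopic time. For $T\le T_1=T_A/(1728\,n)$ the charges are frozen:
\begin{equation}
\Pr[\varphi_x(t)\ne\varphi_x(0)]\le Ce^{-5n}\quad\text{for all }t\le\tau,
\label{frozen}
\end{equation}
where
\begin{equation}
\tau=\exp\!\big(n\lfloor(T_1/T)^\psi\rfloor\big),\qquad
\psi=\frac{\ln3}{-\ln(1-A)}>1 .
\label{tau}
\end{equation}
The frozen states are exponentially numerous. For fixed $M$ and $n\to\infty$,
\begin{equation}
S_c(t)/V\to s_M\quad\text{for }T_Ke^{n^{3/4}}\le T\le T_1,\ \ t\le\tau .
\label{glass}
\end{equation}
Here $s_M$ is the entropy of the charge of $M$ free spins, so $s_2=\frac32\ln2$. An entropy crisis follows, since at all $T$ and $t$
\begin{equation}
S_c(t)/V\le S/V\le3\,(T/T_K)^{1/3}.
\label{crisis}
\end{equation}
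For large cells, $M=2R^3$, the approach to the crisis is resolved. For $T\le T_1$ and $t\le\tau$,
\begin{equation}
\Big|\,S_c(t)/V-\tfrac12\max\{\ln(T/T_K),0\}\Big|\le C .
\label{log}
\end{equation}
The logarithm ranges up to a value of order $n$.

The proof of freezing has two ingredients. The first is that large rearrangements are costly. Let $\Delta$ be an integer vector on $\mathbb Z^3$ with $N$ nonzero entries, and let $\gamma=1-1/\psi$, so that $0<\gamma<1$ and $3^{\gamma-1}=1-A$. We claim that
\begin{equation}
E(\Delta)\equiv\Delta\cdot B\Delta\ge T_AN^\gamma .
\label{cost}
\end{equation}

To see this, consider the forms ${\cal E}$ with symbol $\prod_i\prod_{j<n_i}g(3^jk_i)$. The choice $n_i=n$ gives $E/T_A$. We prove ${\cal E}\ge N^\gamma$ by induction on $n_1+n_2+n_3$. With no factors, ${\cal E}=\sum_x\Delta_x^2\ge N$. Otherwise let $n_1\ge1$, say, and remove the factor $g(k_1)$. The remaining form ${\cal E}'$ decouples the three sublattices $x_1\equiv r\pmod3$, and the induction hypothesis applies on each. Since $g=1-A+\sum_l\frac12a_l|1+e^{{\rm i}lk}|^2$,
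\[
{\cal E}(\Delta)=(1-A)\,{\cal E}'(\Delta)
+\sum_{l=1,2}\frac{a_l}2\,{\cal E}'(\Delta+\Delta^{(l)}),
\]
where $\Delta^{(l)}$ is $\Delta$ shifted by $l$ cells along the first axis. If $\Delta$ has $N_r$ nonzero entries on sublattice $r$, then $\Delta+\Delta^{(l)}$ has at least $|N_r-N_{r-l}|$. Therefore
\[
{\cal E}(\Delta)\ge(1-A)\sum_rN_r^\gamma+\frac A2\sum_{r<r'}|N_r-N_{r'}|^\gamma .
\]
The right side is symmetric in the $N_r$. It is concave on the triangle $N_0\ge N_1\ge N_2\ge0$, $\sum_rN_r=N$, so its minimum lies at a corner. At the corners $N(1,0,0)$ and $N(\frac13,\frac13,\frac13)$ it equals $N^\gamma$. At $N(\frac12,\frac12,0)$ it equals $(2-A)2^{-\gamma}N^\gamma$. This is at least $N^\gamma$, because $2^{\gamma-1}\le\sqrt{1-A}\le1-A/2$. Eq.~(\ref{cost}) follows.

The second ingredient is that thermal fields are weak. We use the Gaussian bound familiar from charge symmetric gases \cite{FP},
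\begin{equation}
\langle e^{f\cdot\varphi}\rangle\le e^{Tf\cdot J^{-1}f/2}
\label{gauss}
\end{equation}
for real $f$. For its derivation, let $w$ be the binomial law of the charges for free spins, and put $Z(y)=\langle e^{-(\varphi-y)\cdot J(\varphi-y)/2T}\rangle_w$. In terms of a Gaussian field $\eta$ of covariance $J/T$,
\[
Z(y)=\Big\langle e^{-{\rm i}\eta\cdot y}\prod_x\cos^M(\eta_x/2)\Big\rangle_\eta\le Z(0),
\]
since $M$ is even. Completing the square with $y=TJ^{-1}f$ gives Eq.~(\ref{gauss}).

Call $\Delta$ \emph{soft} in a configuration $\varphi$ if $|\Delta\cdot B\varphi|\ge E(\Delta)/2$. Apply Eq.~(\ref{gauss}) with $f=\pm B\Delta/2T$ and use $J\ge B$. Markov's inequality then gives
\begin{equation}
\Pr[\Delta\text{ is soft}]\le2e^{-E(\Delta)/8T}.
\label{soft}
\end{equation}

We can now follow the dynamics. Link two cells if $|x-y|_\infty<R$, so that $B$ vanishes between unlinked cells. Split the set where $\varphi(t)\ne\varphi(0)$ into connected clusters. If $\Delta$ is the restriction of $\varphi(t)-\varphi(0)$ to one cluster, then
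\[
E(\Delta)=\Delta\cdot B\varphi(t)-\Delta\cdot B\varphi(0).
\]
Hence $\Delta$ is soft in $\varphi(0)$ or in $\varphi(t)$. Both configurations have the Gibbs distribution. This remains true when the times and places of the updates are given, since every update preserves that distribution.

A cell has fewer than $8R^3$ links, so it lies in at most $(8eR^3)^N$ connected sets of size $N$. Each set supports at most $(2M)^N$ possible vectors $\Delta$. The total is at most $(32eR^6)^N\le e^{12nN}$. Let $\kappa=\lfloor(T_1/T)^\psi\rfloor\ge1$. For large $L$, clusters with $N\le9\kappa$ do not wind around the sample. They satisfy $N^{1-\gamma}\le9T_1/T$, so Eq.~(\ref{cost}) gives $E/8T\ge24nN$. With Eq.~(\ref{soft}) we obtain, at any time and for $N\le9\kappa$,
\begin{equation}
\Pr[x\text{ is in a cluster of size }N]\le4e^{-12nN}.
\label{cluster}
\end{equation}

It remains to exclude larger clusters, including those that nucleate far away and then invade. Call a cluster \emph{big} if $N>\kappa$. Call an update \emph{critical} if it leaves the updated cell in a cluster with $\kappa<N\le9\kappa$. A cell is linked to at most eight clusters, because its neighborhood is covered by eight cubes of mutually linked cells.

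Consider the first time at which $x$ belongs to a big cluster. An update has just added a cell $y$ to this cluster, and $|y-x|_\infty\le\kappa R$. If no cluster linked to $y$ was big, the new cluster has at most $8\kappa+1$ cells and the update is critical. Otherwise $y$ is linked to a cell that first joined a big cluster earlier, and we repeat the argument for that cell. There are no clusters at $t=0$. We thus obtain a chain of updates, running backward in time, that ends in a critical update. Its steps have length at most $\ell=2\kappa R$.

Put $b=(2\ell+1)^3$ and $j=\lceil e^2b\tau\rceil$. The expected number of time ordered chains of $j$ updates in $[0,\tau]$, starting from $x$ with such steps, is at most $(b\tau)^j/j!\le e^{-j}$. A shorter chain requires a critical update within distance $j\ell$ of $x$. By Eq.~(\ref{cluster}), the expected number of these is at most
\[
5\tau(2j\ell+1)^3e^{-12n(\kappa+1)}
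\le C(\kappa R)^{12}\tau^4e^{-12n(\kappa+1)} .
\]
For $\tau=e^{n\kappa}$, both this and $e^{-j}$ are below $Ce^{-5n}$. Adding Eq.~(\ref{cluster}) for $N\le\kappa$ proves Eq.~(\ref{frozen}). Fano's inequality \cite{info}, applied to each cell, now gives
\begin{equation}
0\le S-S_c(t)\le Cne^{-5n}V\qquad(T\le T_1,\ t\le\tau).
\label{fano}
\end{equation}
Essentially all the entropy of the charges is configurational.

To count the states we therefore need only $S$. With $Z=Z(0)$,
\begin{equation}
S=-V\langle\ln w(\varphi_x)\rangle+\langle{\cal H}\rangle/T+\ln Z,
\label{S}
\end{equation}
and ${\cal H}\ge0$. Divide each cell into two halves. Under $w$ we can then write $\varphi=v-v'$, where $v$ and $v'$ are independent and identically distributed. Their components are independent, with mean zero and variance $M/8$. Let $\xi,\xi'$ be independent Gaussian fields with the same mean and covariance. The kernel $W(v,v')=e^{-(v-v')\cdot J(v-v')/2T}$ is positive definite, so the Schwarz inequality gives
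\[
Z\,\langle W(\xi,\xi')\rangle\ge\langle W(v,\xi)\rangle^2 .
\]
Put $X=MJ/8T$. Then $\langle W(\xi,\xi')\rangle=\det(1+2X)^{-1/2}$. Integrating over $\xi$ and applying Jensen's inequality to $v$ shows that the right side is at least $\det(1+X)^{-1}e^{-{\rm tr}\,X/(1+X)}$. Hence
\begin{equation}
\frac{\ln Z}V\ge-\int\Big[\tfrac12\ln(1+X)+\frac X{1+X}\Big].
\label{Z}
\end{equation}

This integral is small far below $T_A$, because $\ln J$ is concentrated near $\ln T_K$. Indeed,
\[
u\equiv\ln\frac J{T_K}=\ln\frac JB
-2p\sum_{l\ge1}\frac{(-\rho)^l}l\sum_{i,j}\cos(l\,3^jk_i).
\]
We have $\int|\sum_je^{{\rm i}l3^jk_i}|^4=2n^2-n$ and $\ln^4(J/B)\le24J/B$. The triangle inequality in $L^4$ gives $\int u^4\le Cn^2$.

Fix $M$ and let $T\ge T_Ke^\zeta$ with $\zeta=n^{3/4}$. Where $u\le\zeta/2$ we have $X\le Me^{-\zeta/2}$. Elsewhere $\ln(1+X)\le2u\le16u^4/\zeta^3$ for large $n$. Thus $\int\ln(1+X)=O(n^{-1/4})$, and $\ln Z/V\to0$ because $X/(1+X)\le\ln(1+X)$. The relative entropy of the Gibbs state with respect to $w$ is $-\langle{\cal H}\rangle/T-\ln Z$, so it also vanishes per cell. Since $w$ is a product measure, the law of a single charge tends to $w$. Eq.~(\ref{S}) gives $S/V\to s_M$, and Eq.~(\ref{fano}) then proves Eq.~(\ref{glass}).

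For $M=2R^3$ we use $w(\varphi_x)\le\sqrt{2/\pi M}$. Since $B\ge c\,(7/9)^{12n}\ge c/R^3$ and $T\le T_1\le c$, we have $X\ge\frac14$ and $\ln(1+X)\le\ln5X$. Eq.~(\ref{cond}) gives $\int\ln J\le\ln T_K+C$. Eqs.~(\ref{S}) and (\ref{Z}) then yield
\begin{equation}
S/V\ge\tfrac12\ln(T/T_K)-C .
\label{lower}
\end{equation}

The upper bound on $S$ uses linear prediction, as in the Kolmogorov--Szeg\H o theory \cite{GS}. We have $B=T_K|P|^2$ with $P=\prod_{i,j}(1+\rho e^{{\rm i}3^jk_i})^p$, and the constant term of $P$ is one. Thus $(P\varphi)_x=\varphi_x-y_x$, where $y_x$ is a linear combination of the charges at $x-z$ with $z\ne0$ and $0\le z_i<R$. For all but $O(RL^2)$ cells, these precede $x$ in lexicographic order. The second order of Eq.~(\ref{gauss}) gives $\langle(\varphi_x-y_x)^2\rangle\le T/T_K$. We bound the entropy of $\varphi_x$, given the preceding charges, by its cross entropy with the integer law proportional to $e^{-\nu(\varphi_x-y_x)^2}$. For every $\nu>0$ this gives
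\[
S/V\le\nu\,T/T_K+\ln\big(1+\sqrt{\pi/\nu}\,\big).
\]
The choice $\nu=(T_K/T)^{2/3}$ proves Eq.~(\ref{crisis}). The choice $\nu=T_K/T$, together with Eqs.~(\ref{fano}) and (\ref{lower}) and $S_c\ge0$, proves Eq.~(\ref{log}).

Finally we treat the liquid. Let $I(t)$ be the relative entropy, with respect to $w$, of the law of $\varphi(t)$ given $\varphi(0)$, averaged over $\varphi(0)$. Then $S_c(t)\le I(t)$ and $I(0)\le VM\ln2$. An update at $x$ replaces $I$ by $I_{\setminus x}+\langle d_x\rangle$. Here $I_{\setminus x}$ is the same quantity with cell $x$ omitted, and $d_x$ is the relative entropy of the conditional Gibbs law of $\varphi_x$ with respect to $w$. Han's inequality for a product reference measure states that $\sum_xI_{\setminus x}\le(V-1)I$ \cite{info}. Convexity of the relative entropy therefore gives
\[
dI/dt\le-I+V\langle d_x\rangle .
\]
The conditional law is proportional to $we^{-U/T}$, where $U=\varphi_x(J\varphi)_x-J_0\varphi_x^2/2$ and $J_0=\int J$. Averaged over $\varphi_x$ with weight $w$, $U$ equals $J_0M/8$. Jensen's inequality gives $T\langle d_x\rangle\le J_0M/8-\langle U\rangle$. By translation invariance $\langle\varphi_x(J\varphi)_x\rangle=2\langle{\cal H}\rangle/V\ge0$, so $-\langle U\rangle\le J_0M^2/8$. Hence $\langle d_x\rangle\le CM^2T_A/T$, and integration in time proves Eq.~(\ref{liquid}).

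These bounds determine the phase diagram in the limit of many length scales. Fix $M$, put $T=T_Ae^{-\theta n}$, and observe at $t=e^n$. As $n\to\infty$, $S_c/V$ tends to $s_M$ for $0<\theta<3\ln m$, and to zero for $\theta<0$ or $\theta>3\ln m$. The frozen states are amorphous. By Eq.~(\ref{gauss}) the structure factor obeys ${\cal G}(k)\le T/B(k)$ uniformly in $V$, so it has no Bragg peak. The overlap of two independent equilibrium states has mean square $V^{-2}\sum_k{\cal G}(k)^2=O(1/V)$. Each state nevertheless keeps its own charge pattern up to time $\tau$.

The mechanism is the gap between the two means in Eq.~(\ref{scales}). For $T_K\ll T\ll T_A$ almost all modes are thermally free, which preserves the entropy. A small fraction is very stiff, and by Eq.~(\ref{cost}) no local change of integer charges can avoid exciting it. A few tight linear constraints freeze the solutions of the symmetric binary perceptron in a similar way \cite{APZ}, but there the constraints are random. The barriers are collective. The bound $T\ln\tau$ on the activation energy exceeds the single cell scale $T_A$ by a factor of order $(T_1/T)^{\psi-1}$, and $\psi$ can be made arbitrarily large by decreasing $\rho$.

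Frustration is essential. At $Q=0$, Eq.~(\ref{ham}) is nonnegative and vanishes in the polarized state, so $\langle{\cal H}\rangle\le TVM\ln2$. Since $1-D\ge\rho|1-e^{{\rm i}k_1}|^2/(1+\rho)^2$, adjacent charges differ with probability at most $CMT$. By Fano's inequality, $S/V\to0$ at all the temperatures covered by Eq.~(\ref{glass}).

Our results have definite limits. The transitions are shown to be sharp only for $n\to\infty$ and on the scale of $\theta$, and our constants require very large $n$. Eq.~(\ref{tau}) is a lower bound and does not establish a Vogel--Fulcher law. At fixed $M$ the entropy crisis does not end in an ideal glass. Inserting $Z\ge w(0)^V$ in Eq.~(\ref{S}) gives $\langle\ln[w(0)/w(\varphi_x)]\rangle\le S/V$, so almost every cell is neutral in equilibrium for $T\ll T_K$. Lastly, our frozen patterns vary from cell to cell, and they are held by the frustrated interaction within the range $R$, not by the Coulomb tail. We do not treat wide stripes, $q_0\ll\Lambda$, with an ordinary gradient term. In the sharp interface limit of that regime the ground states are now known to be lamellar \cite{Reg}, and the existence of a supercooled glass there is not decided by this work.

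In summary, we have proved that a uniformly frustrated system with pair interactions in three dimensions can generate its own randomness. Its Gibbs state breaks up into exponentially many amorphous states with super-Arrhenius lifetimes. The onset of freezing, the configurational entropy and the entropy crisis, obtained approximately in Ref.~\cite{SW}, follow here from inequalities that hold in the thermodynamic limit.

\begin{thebibliography}{99}
\bibitem{SW} J. Schmalian and P. G. Wolynes, Phys. Rev. Lett. {\bf 85}, 836 (2000).
\bibitem{EK} V. J. Emery and S. A. Kivelson, Physica C {\bf 209}, 597 (1993). For a spin one lattice version see U. L\"ow, V. J. Emery, K. Fabricius, and S. A. Kivelson, Phys. Rev. Lett. {\bf 72}, 1918 (1994).
\bibitem{WSW} H. Westfahl, Jr., J. Schmalian, and P. G. Wolynes, Phys. Rev. B {\bf 64}, 174203 (2001).
\bibitem{closures} M. Grousson, V. Krakoviack, G. Tarjus, and P. Viot, Phys. Rev. E {\bf 66}, 026126 (2002); S. Wu, J. Schmalian, G. Kotliar, and P. G. Wolynes, Phys. Rev. B {\bf 70}, 024207 (2004).
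\bibitem{GTV} M. Grousson, G. Tarjus, and P. Viot, arXiv:cond-mat/0101191, which simulates the nearest neighbor hard spin version of the model.
\bibitem{GR} P. L. Geissler and D. R. Reichman, Phys. Rev. E {\bf 69}, 021501 (2004).
\bibitem{infd} A. V. Lopatin and L. B. Ioffe, arXiv:cond-mat/0107093; A. Mauri and M. I. Katsnelson, arXiv:2311.09124.
\bibitem{Placke} B. Placke, G. M. Sommers, N. P. Breuckmann, T. Rakovszky, and V. Khemani, arXiv:2507.13342. That work also combines an energy cost that grows with the size of a rearrangement with a count of states.
\bibitem{plaq} M. E. J. Newman and C. Moore, Phys. Rev. E {\bf 60}, 5068 (1999); J. P. Garrahan and M. E. J. Newman, arXiv:cond-mat/0007372.
\bibitem{Zyg} A. Zygmund, {\em Trigonometric Series} (Cambridge University Press, 1959), Chap. V.
\bibitem{BK} G. Biroli and J. Kurchan, Phys. Rev. E {\bf 64}, 016101 (2001).
\bibitem{Mon} R. Monasson, Phys. Rev. Lett. {\bf 75}, 2847 (1995).
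\bibitem{FP} S. F. Edwards and A. Lenard, J. Math. Phys. {\bf 3}, 778 (1962); J. Fr\"ohlich and Y. M. Park, Commun. Math. Phys. {\bf 59}, 235 (1978).
\bibitem{info} T. M. Cover and J. A. Thomas, {\em Elements of Information Theory} (Wiley, 2006); S. Boucheron, G. Lugosi, and P. Massart, {\em Concentration Inequalities} (Oxford University Press, 2013), Chap. 4. Fano's inequality states that a variable with $M+1$ values, which can be guessed with error probability $\epsilon$, has conditional entropy at most $-\epsilon\ln\epsilon-(1-\epsilon)\ln(1-\epsilon)+\epsilon\ln M$.
\bibitem{GS} U. Grenander and G. Szeg\H o, {\em Toeplitz Forms and Their Applications} (University of California Press, 1958).
\bibitem{APZ} B. Aubin, W. Perkins, and L. Zdeborov\'a, J. Phys. A {\bf 52}, 294003 (2019).
\bibitem{Reg} D. Reggiani, arXiv:2610.08485, for samples compatible with the optimal stripe width.
\end{thebibliography}

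\end{document}
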